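\documentclass[12pt, reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand\kk{\Bbbk}
\newcommand\eps{\varepsilon}
\newcommand\Mat{\operatorname{Mat}}
\newcommand\tr{\operatorname{tr}}
\newcommand\OO{\mathcal O}
\newcommand\bl{\{\!\!\{}
\newcommand\br{\}\!\!\}}
\newcommand\Left{\mathbf L}
\newcommand\wh{\widehat}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Poisson brackets on involutive representation spaces]{Symmetric generators and Poisson brackets on involutive representation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an associative algebra with an involution $\phi$, and let $\tau$ be an involution of the algebra of $d\times d$ matrices. The representations of $A$ that intertwine $\phi$ with $\tau$ form an affine scheme with coordinate ring $\OO(A,d)^{\phi,\tau}$.

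Olshanski and Safonkin proved that a double Poisson bracket on $A$ adapted to $\phi$ turns this ring into a Poisson algebra.

We give a short proof of their theorem. The ring is generated by functions attached to the tensors fixed by $\phi\otimes\tau$. On these generators the bracket is a single trace, and the Jacobi identity comes down to rotating a trace. The proof is self-contained, treats the types B, C, D together, and does not use Van den Bergh's theorem for type A.
\end{abstract}


\maketitle

\tableofcontents

\section{Introduction}

The ground field $\kk$ has characteristic $0$, and $A$ is a unital associative $\kk$-algebra. We need neither $\kk$ to be algebraically closed nor $A$ to be finitely generated. The word \emph{involution} means a $\kk$-linear antiautomorphism of square one.

\subsection{Adapted double Poisson brackets}

Summation signs in tensors are suppressed, so that $u\otimes v$ may stand for an arbitrary element of $A^{\otimes2}$. We put
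\[
(u\otimes v)^\circ:=v\otimes u,\qquad (123)\cdot(p\otimes q\otimes r):=r\otimes p\otimes q .
\]

\begin{definition}[Van den Bergh \cite{vdB}]
A bilinear map $\bl-,-\br\colon A\times A\to A^{\otimes2}$, written $\bl a,b\br=\bl a,b\br'\otimes\bl a,b\br''$, is a \emph{double Poisson bracket} if for all $a,b,c\in A$
\begin{gather}
\bl a,bc\br=\bl a,b\br\,(1\otimes c)+(b\otimes1)\,\bl a,c\br,\label{leibniz}\\
\bl a,b\br=-\bl b,a\br^\circ,\label{skew}\\
\bl a,\bl b,c\br\br_\Left+(123)\cdot\bl b,\bl c,a\br\br_\Left+(123)^2\cdot\bl c,\bl a,b\br\br_\Left=0,\label{jacobi}
\end{gather}
where $\bl a,u\otimes v\br_\Left:=\bl a,u\br\otimes v$.
\end{definition}

\begin{definition}[Olshanski--Safonkin \cite{OS}]
Given an involution $\phi$ of $A$, the double bracket is \emph{$\phi$-adapted} if for all $a,b\in A$
\begin{equation}\label{adapted}
\bl\phi(a),\phi(b)\br=\bigl(\phi^{\otimes2}\bl a,b\br\bigr)^\circ .
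\end{equation}
\end{definition}

\subsection{The algebras $\OO(A,d)$ and $\OO(A,d)^{\phi,\tau}$}

Fix an integer $d\ge1$, an involution $\phi$ of $A$, and an involution $\tau$ of $\Mat(d,\kk)$. In terms of the matrix units, let $\tau(E_{ij})=\sum_{m,n}\tau_{ij}^{mn}E_{mn}$. All matrix indices run from $1$ to $d$.

The commutative unital algebra $\OO(A,d)$ has generators $a_{ij}$, linear in $a\in A$, and relations
\begin{equation}\label{rel1}
(ab)_{ij}=\sum_r a_{ir}b_{rj},\qquad 1_{ij}=\delta_{ij}.
\end{equation}
The \emph{twisted coordinate ring} $\OO(A,d)^{\phi,\tau}$ of \cite{OS} is its quotient by the relations
\begin{equation}\label{rel2}
\phi(a)_{ij}=\sum_{m,n}\tau_{mn}^{ij}\,a_{mn}.
\end{equation}
Its $\kk$-points are the representations $T\colon A\to\Mat(d,\kk)$ with $T\circ\phi=\tau\circ T$.

\subsection{The theorem of Olshanski and Safonkin}

Van den Bergh \cite[Propositions 1.2 and 7.5.2]{vdB} proved that $\{a_{ij},b_{kl}\}=\bl a,b\br'_{kj}\bl a,b\br''_{il}$ defines a Poisson bracket on $\OO(A,d)$. The main result of \cite{OS} is the following orthogonal and symplectic counterpart.

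\begin{theorem}\label{thm1}
Let $\bl-,-\br$ be a $\phi$-adapted double Poisson bracket on $A$. The algebra $\OO(A,d)^{\phi,\tau}$ has a unique Poisson bracket such that
\begin{equation}\label{OSformula}
\{a_{ij},b_{kl}\}_{\phi,\tau}=\bl a,b\br'_{kj}\bl a,b\br''_{il}+\sum_{m,n}\tau_{mn}^{ij}\,\bl\phi(a),b\br'_{kn}\bl\phi(a),b\br''_{ml}
\end{equation}
for all $a,b\in A$ and all $i,j,k,l$.
\end{theorem}

The proof in \cite{OS} first constructs the bracket on an auxiliary symmetric algebra. There the Jacobi identity is expanded into $24$ terms, which are brought to a normal form by a series of operator identities and then matched in eight triples. The bracket is afterwards pushed down to $\OO(A,d)^{\phi,\tau}$ with the help of a computation from the untwisted case.

Our purpose is to remove this calculation by a different choice of generators. We use the functions attached to those elements of $A\otimes\Mat(d,\kk)$ that are fixed by $\phi\otimes\tau$. For such an element the two summands of \eqref{OSformula} are equal, and the Hamiltonian derivation can be written down directly on $\OO(A,d)^{\phi,\tau}$. No auxiliary Poisson algebra is needed. The involutions enter the construction of this derivation through a one-line identity, and they do not appear at all in the verification of the Jacobi identity.

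\subsection{Related work}

The ingredients of the proof have precedents. The passage from double derivations to vector fields on representation spaces is in \cite[section 7]{vdB}, and our check of the Jacobi identity is Van den Bergh's computation for \cite[Proposition 7.5.2]{vdB}, written with traces. The role of the trace pairing in his bracket was brought out by Turaev \cite{T}. The idea of working with invariant Hamiltonians comes from the theorem that the fixed locus of a Poisson involution is Poisson; see Fernandes and Vanhaecke \cite{FV} and Xu \cite[section 4.1]{Xu}. What we contribute is the combination of these ideas into a direct proof. None of the results just cited is assumed.

Brackets on representation algebras for groups other than the general linear group were also constructed by Massuyeau and Turaev \cite{MT}, starting from Hopf algebras with a Fox pairing. Recently Arthamonov and Fairon \cite{AF} extended Theorem \ref{thm1} to semisimple base rings, mixed types and double quasi-Poisson brackets, with separate statements for the orthogonal and symplectic cases. We do not treat these extensions. We have consulted only the introduction and preliminaries of \cite{AF}, so the detailed comparison of proofs made above is with \cite{OS}.

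\subsection{Organization of the paper}

Section \ref{sect2} sets up the matrix notation and proves two standard facts about derivations. In Section \ref{sect3} we prove an index-free form of Theorem \ref{thm1} and deduce \eqref{OSformula}. Section \ref{sect4}, on which the proof does not depend, relates the argument to Poisson involutions and gives an example.

\section{The twisted coordinate ring in matrix form}\label{sect2}

\subsection{Symmetric generators}

From now on $R:=\OO(A,d)^{\phi,\tau}$. We extend $\tau$ and the trace $R$-linearly to $\Mat(d,R)$. Since $R$ is commutative, $\tau$ still reverses products and the trace is still cyclic. Moreover,
\begin{equation}\label{trtau}
\tr\circ\,\tau=\tr .
\end{equation}
Indeed, on $\Mat(d,\kk)$ the functional $\tr\circ\,\tau$ kills commutators, so it is a multiple of $\tr$, and the two agree on the identity matrix.

For $a\in A$ let $\wh a:=(a_{ij})\in\Mat(d,R)$. The relations \eqref{rel1} and \eqref{rel2} say exactly that $a\mapsto\wh a$ is a unital homomorphism and that
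\begin{equation}\label{rel3}
\wh{\phi(a)}=\tau(\wh a).
\end{equation}

Let $L:=A\otimes\Mat(d,\kk)$. Define linear maps $\xi\mapsto\xi^*$ from $L$ to $L$ and $\xi\mapsto f_\xi$ from $L$ to $R$ by
\[
(a\otimes x)^*:=\phi(a)\otimes\tau(x),\qquad f_{a\otimes x}:=\tr(\wh a\,x),
\]
and let $L^+:=\{\xi\in L:\xi^*=\xi\}$. By \eqref{rel3} and \eqref{trtau} we have $f_{\xi^*}=f_\xi$, whence
\begin{equation}\label{sym}
2f_\xi=f_{\xi+\xi^*},\qquad \xi+\xi^*\in L^+ .
\end{equation}
Since $f_{a\otimes E_{ji}}=a_{ij}$, it follows that \emph{the elements $f_\xi$ with $\xi\in L^+$ generate $R$}.

\subsection{Derivations and biderivations}

Derivations of $R$ act on matrices entrywise.

\begin{lemma}\label{lemDer}
Let $V\colon A\to\Mat(d,R)$ be a linear map such that
\[
V(bc)=V(b)\,\wh c+\wh b\,V(c),\qquad V(\phi(b))=\tau(V(b))
\]
for all $b,c\in A$. Then there is a derivation $D$ of $R$ with $D\wh b=V(b)$ for all $b\in A$.
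\end{lemma}

\begin{proof}
The first condition implies $V(1)=0$. Hence the entries of the matrices $\wh b+\eps V(b)$ satisfy \eqref{rel1} and \eqref{rel2} in $R[\eps]/(\eps^2)$. The resulting homomorphism $R\to R[\eps]/(\eps^2)$ is the identity modulo $\eps$, so it has the form $g\mapsto g+\eps Dg$ with $D$ a derivation.
\end{proof}

\begin{lemma}\label{lemBider}
Let $(f_s)$ be a family of generators of a commutative algebra, and let $(D_s)$ be derivations such that $D_sf_t=-D_tf_s$ for all $s,t$. Then there is a skew-symmetric biderivation with $\{f_s,-\}=D_s$ for all $s$. It is a Poisson bracket provided that the Jacobi identity holds on the generators.
\end{lemma}

\begin{proof}
Write an element $g$ as a polynomial $G(f_{s_1},\dots,f_{s_n})$ and put
\[
\{g,-\}:=\sum_i(\partial_iG)(f_{s_1},\dots,f_{s_n})\,D_{s_i}.
\]
By the hypothesis and the chain rule, this derivation sends each $f_t$ to $-D_tg$. So it does not depend on the way $g$ is written. The product rule for $\partial_i$ gives the Leibniz rule in $g$. The biderivation $\{g,h\}+\{h,g\}$ vanishes on generators, hence everywhere. Finally, the Jacobiator of a skew-symmetric biderivation is a derivation in each argument, so it too is determined by its values on generators.
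\end{proof}

\section{Main theorem: the bracket as a trace}\label{sect3}

\subsection{Preliminaries}

Fix a $\phi$-adapted double Poisson bracket on $A$. We write elements of $L$ as
\[
\xi=a\otimes x,\qquad\eta=b\otimes y,\qquad\zeta=c\otimes z,
\]
with summation understood as before. Define
\begin{alignat*}{2}
V_\xi(b)&:=\wh u\,x\,\wh v, &\qquad\text{where }\ & u\otimes v=\bl a,b\br,\\
B(\xi,\eta)&:=\tr(\wh u\,x\,\wh v\,y), &\qquad\text{where }\ & u\otimes v=\bl a,b\br,\\
W(\xi,\eta,\zeta)&:=\tr(\wh p\,x\,\wh q\,y\,\wh r\,z), &\qquad\text{where }\ & p\otimes q\otimes r=\bl a,\bl b,c\br\br_\Left .
\end{alignat*}
These expressions are linear in each argument. Each of the four axioms of the double bracket gives one identity for them.

\begin{lemma}\label{lemFour}
For all $\xi,\eta,\zeta\in L$ and $b,c\in A$:

{\rm(i)} $V_\xi(bc)=V_\xi(b)\,\wh c+\wh b\,V_\xi(c)$;

{\rm(ii)} $V_{\xi^*}(\phi(b))=\tau(V_\xi(b))$;

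{\rm(iii)} $B(\xi,\eta)=-B(\eta,\xi)$;

{\rm(iv)} $W(\xi,\eta,\zeta)+W(\eta,\zeta,\xi)+W(\zeta,\xi,\eta)=0$.
\end{lemma}

\begin{proof}
(i) Apply the map $u\otimes v\mapsto\wh u\,x\,\wh v$ to \eqref{leibniz}.

(ii) Let $\bl a,b\br=u\otimes v$. Then $\bl\phi(a),\phi(b)\br=\phi(v)\otimes\phi(u)$ by \eqref{adapted}, and \eqref{rel3} gives
\[
V_{\xi^*}(\phi(b))=\tau(\wh v)\,\tau(x)\,\tau(\wh u)=\tau(\wh u\,x\,\wh v).
\]

(iii) By \eqref{skew}, $B(\eta,\xi)=-\tr(\wh v\,y\,\wh u\,x)=-\tr(\wh u\,x\,\wh v\,y)$.

(iv) Apply the map $p\otimes q\otimes r\mapsto\tr(\wh p\,x\,\wh q\,y\,\wh r\,z)$ to \eqref{jacobi}. Since
\[
\tr(\wh r\,x\,\wh p\,y\,\wh q\,z)=\tr(\wh p\,y\,\wh q\,z\,\wh r\,x),\qquad
\tr(\wh q\,x\,\wh r\,y\,\wh p\,z)=\tr(\wh p\,z\,\wh q\,x\,\wh r\,y),
\]
the three terms of \eqref{jacobi} go to the three terms of (iv).
\end{proof}

\subsection{Main theorem}

\begin{theorem}\label{thm3}
The algebra $R$ has a unique Poisson bracket such that
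\begin{equation}\label{main}
\{f_\xi,f_\eta\}=B(\xi,\eta),\qquad \xi\in L^+,\quad\eta\in L .
\end{equation}
\end{theorem}

\begin{proof}
Uniqueness holds because the $f_\xi$ with $\xi\in L^+$ generate $R$.

Let $\xi\in L^+$. By Lemma \ref{lemFour}(i),(ii), the map $V_\xi$ satisfies the hypotheses of Lemma \ref{lemDer}. So there is a derivation $D_\xi$ of $R$ with $D_\xi\wh b=V_\xi(b)$, and for every $\eta\in L$
\[
D_\xi f_\eta=\tr(V_\xi(b)\,y)=B(\xi,\eta).
\]
By Lemma \ref{lemFour}(iii), we may apply Lemma \ref{lemBider} to the families $(f_\xi)$ and $(D_\xi)$ indexed by $L^+$. It gives a skew-symmetric biderivation with $\{f_\xi,-\}=D_\xi$, and \eqref{main} holds.

It remains to check the Jacobi identity for $f_\xi,f_\eta,f_\zeta$ with $\xi,\eta,\zeta\in L^+$. Put $u\otimes v=\bl b,c\br$, so that $v\otimes u=-\bl c,b\br$. Then
\begin{align*}
\{f_\xi,\{f_\eta,f_\zeta\}\}&=D_\xi\tr(\wh u\,y\,\wh v\,z)\\
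&=\tr(V_\xi(u)\,y\,\wh v\,z)+\tr(V_\xi(v)\,z\,\wh u\,y)\\
&=W(\xi,\eta,\zeta)-W(\xi,\zeta,\eta).
\end{align*}
By Lemma \ref{lemFour}(iv), each of the last two terms sums to zero over the cyclic permutations of $\xi,\eta,\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Uniqueness is clear. Put $\{-,-\}_{\phi,\tau}:=2\{-,-\}$. By \eqref{sym} and \eqref{main}, for all $\xi,\eta\in L$,
\begin{equation}\label{twoterms}
\{f_\xi,f_\eta\}_{\phi,\tau}=\{f_{\xi+\xi^*},f_\eta\}=B(\xi,\eta)+B(\xi^*,\eta).
\end{equation}
Take $\xi=a\otimes E_{ji}$ and $\eta=b\otimes E_{lk}$, so that $f_\xi=a_{ij}$ and $f_\eta=b_{kl}$. Since $\tr(\wh u\,E_{ji}\,\wh v\,E_{lk})=u_{kj}v_{il}$, the term $B(\xi,\eta)$ is the first summand of \eqref{OSformula}. By \eqref{trtau}, the coefficient of $E_{nm}$ in $\tau(E_{ji})$ is
\[
\tr(E_{mn}\,\tau(E_{ji}))=\tr(E_{ji}\,\tau(E_{mn}))=\tau_{mn}^{ij}.
\]
Hence $\xi^*=\sum_{m,n}\tau_{mn}^{ij}\,\phi(a)\otimes E_{nm}$, and $B(\xi^*,\eta)$ is the second summand of \eqref{OSformula}.
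\end{proof}

\section{Complements}\label{sect4}

\subsection{Type A and Poisson involutions}

If we omit the relations \eqref{rel2} and every mention of $\phi$ and $\tau$, and replace $L^+$ by $L$, the proof of Theorem \ref{thm3} becomes a proof of Van den Bergh's theorem. In this subsection $\wh a$, $f_\xi$ and $B$ are taken over $\OO(A,d)$, where his bracket reads $\{f_\xi,f_\eta\}=B(\xi,\eta)$ for all $\xi,\eta\in L$.

The rule $\wh a\mapsto\tau(\wh{\phi(a)})$ defines an automorphism $\theta$ of $\OO(A,d)$ with $\theta(f_\xi)=f_{\xi^*}$, and $R$ is the coordinate ring of the fixed subscheme of $\theta$. With $u\otimes v=\bl a,b\br$, the relations \eqref{adapted} and \eqref{trtau} give
\[
B(\xi^*,\eta^*)=\tr\bigl(\wh{\phi(v)}\,\tau(x)\,\wh{\phi(u)}\,\tau(y)\bigr)
=\tr\bigl(y\,\tau(\wh{\phi(u)})\,x\,\tau(\wh{\phi(v)})\bigr)=\theta\bigl(B(\xi,\eta)\bigr).
\]
Thus $\theta$ preserves Van den Bergh's bracket. Formula \eqref{main} says that two functions on the fixed subscheme are bracketed by extending them $\theta$-invariantly, taking the bracket, and restricting. This is the recipe of \cite{FV,Xu}, and it accounts for the two summands in \eqref{twoterms}. The proof in Section \ref{sect3} needs neither the ambient bracket nor a version of that recipe for singular schemes.

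\subsection{Example: Lie--Poisson brackets}

Let $A=\kk[t]$, $\phi(t)=-t$ and $\bl t,t\br=1\otimes t-t\otimes1$. Then $R$ is the algebra of polynomial functions on the orthogonal or symplectic Lie algebra $\mathfrak g=\{x\in\Mat(d,\kk):\tau(x)=-x\}$. The tensor $t\otimes x$ lies in $L^+$ exactly when $x\in\mathfrak g$. For $x,y\in\mathfrak g$, formula \eqref{main} gives
\[
\{f_{t\otimes x},f_{t\otimes y}\}=\tr(x\,\wh t\,y)-\tr(\wh t\,x\,y)=-f_{t\otimes[x,y]} .
\]
Up to sign, this is the Lie--Poisson bracket of $\mathfrak g$, identified with its dual by the trace form.

\end{document}
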